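\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={15.5cm,22cm},centering]{geometry}

\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\g}{\gamma}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\o}{\omega}
\newcommand{\Sii}{{\Sigma^1_1}}
\newcommand{\Dii}{{\Delta^1_1}}
\newcommand{\qo}{\sqsubseteq}
\newcommand{\es}{\varnothing}
\newcommand{\rest}{{\restriction}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eqk}{\equiv_{\infty\kappa}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\DLO}{{\mathrm{DLO}}}
\newcommand{\CW}{{\mathrm{CW}}}
\newcommand{\ZF}{{\mathrm{ZF}}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
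\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{xrem}{Remark}

\title{On essential $\Sigma^1_1$-completeness of quasi-orders on~$\kappa^\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyttinen, Kulikov and Moreno showed that in $L$ inclusion modulo the
non-stationary ideal on a regular $\k>\o$ is $\Sii$-complete. We show
that in $L$ \emph{every} non-trivial $\Sii$ quasi-order containing it
is $\Sii$-complete. More generally, a $\Sii$ quasi-order is complete
exactly when it receives a non-trivial Borel homomorphism from
inclusion modulo the non-stationary ideal. We use this criterion to
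prove a dichotomy in $L$: if $\k$ is not weakly compact, then every
$\Sii$ equivalence relation on structures of size $\k$ which is coarser
than isomorphism is either coarser than $L_{\infty\k}$-equivalence or
$\Sii$-complete. The dichotomy fails at every weakly compact cardinal.

Outside $L$, the criterion can be forced at any $\k=\k^{<\k}>\o$
without changing cofinalities or the value of $2^\k$.
\end{abstract}

\section{Introduction}

This paper belongs to generalized descriptive set theory \cite{FHK},
which compares definable relations on $\k^\k$ and $2^\k$, for
uncountable $\k=\k^{<\k}$, by Borel reducibility. Identify $2^\k$ with
the power set of $\k$. For stationary $S\subseteq\k$ let
$$X\qo^S Y\iff (X\setminus Y)\cap S\text{ is non-stationary},$$
and write $\qo^\NS$ when $S=\k$.

Building on \cite{HK}, Hyttinen, Kulikov and Moreno \cite{HKM} proved
that if $V=L$ and $S$ is the set of ordinals of a fixed cofinality,
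then $\qo^S$ is a $\Sii$-complete quasi-order. They deduced a dichotomy
in $L$: if $\k$ is the successor of an uncountable regular cardinal,
then the isomorphism relation of any countable first-order theory is
$\Dii$ or $\Sii$-complete. Fernandes, Moreno and Rinot \cite{FMR}
extended the first result to all stationary $S$, with Lipschitz
reductions, and showed that it can be forced over a model of GCH.
Moreno \cite{Mor} forced the dichotomy at further cardinals.

In \cite{HKM,FMR} a failure of the given quasi-order is recorded on a
stationary set where a diamond sequence guesses correctly. If one
passes to a coarser relation, such as inclusion modulo a larger ideal,
this set may become negligible. We show that completeness nevertheless
survives every definable coarsening (Theorem~\ref{thm:main}):
\begin{quote}
If $V=L$, then every $\Sii$ quasi-order $R$ with
${\qo^\NS}\subseteq R\subsetneq 2^\k\times2^\k$ is $\Sii$-complete.
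\end{quote}
In analogy with essentially undecidable theories, one may say that
$\qo^\NS$ is \emph{essentially} $\Sii$-complete. The theorem in fact
characterizes the $\Sii$-complete quasi-orders of $L$: they are the
$\Sii$ quasi-orders that receive a Borel homomorphism from $\qo^\NS$
which keeps $\es$ and $\k$ apart. So a completeness proof has to
distinguish only one pair of objects.

The same holds for equivalence relations (Theorem~\ref{thm:eq}). For
every proper $\Sii$ ideal $I\supseteq\NS$ we obtain universality of
$\mathcal P(\k)/I$ even as a Boolean algebra
(Theorem~\ref{thm:ideals}). We also show that embeddability of dense
linear orders is $\Sii$-complete in $L$ for every regular $\k>\o$
(Theorem~\ref{thm:DLO}). This adds the successors of cardinals of
countable cofinality to the answer to \cite[Q.~11.3]{MR} given in
\cite{HKM}.

Our main application extends the dichotomy from isomorphism to all
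isomorphism-invariant $\Sii$ equivalence relations, and determines the
exact range of cardinals (Theorem~\ref{thm:dich}):
\begin{quote}
If $V=L$, then $\k$ is not weakly compact if and only if every $\Sii$
equivalence relation on structures of size $\k$ which contains
isomorphism either contains $L_{\infty\k}$-equivalence or is
$\Sii$-complete.
\end{quote}
This includes the dichotomy of \cite{HKM}, and it applies equally to
bi-embeddability or to isomorphism of reducts. No stability theory is
used. The closest earlier result of this kind is Shelah's theorem
\cite{Sh81} that in $L$, for such $\k$, an $L_{\infty\k}$-equivalence
class contains either one or $2^\k$ isomorphism types of size~$\k$.

Some hypothesis is needed, since $\NS$ is consistently $\Dii$ at
successor cardinals \cite{FWZ}. In Section~\ref{sec:forcing} we show
that the criterion of Theorem~\ref{thm:main} can be forced whenever
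$\k^{<\k}=\k$, whatever the value of $2^\k$. The dichotomy is proved
here only in~$L$.

In place of diamond we use Rosser's comparison of witnesses
\cite{Ros}. This is modelled on the universality theorems for
computably enumerable preorders of Montagna and Sorbi \cite{MS}; see
also \cite{AS}. Other borrowed ideas are credited where they are used.

\section{Preliminaries and Definitions}

Throughout, $\k$ is an uncountable cardinal with $\k^{<\k}=\k$. In $L$
this just means that $\k$ is regular and uncountable. The topology on
$\k^\k$ and $2^\k$ is generated by the sets
$[p]=\{x\mid p\subseteq x\}$, where $p$ has length $<\k$. Closing the
open sets under complements and unions of size $\k$ gives the
\emph{Borel} sets. A set is $\Sii$ if it is the projection along
$\k^\k$ of a closed set, and $\Dii$ if both it and its complement are
$\Sii$. A map $f$ is \emph{Lipschitz} if $x\rest\a=y\rest\a$ always
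implies $f(x)\rest\a=f(y)\rest\a$.

\begin{definition}
Let $Q$ and $R$ be binary relations. A map $h$ is a
\emph{homomorphism} from $Q$ to $R$ if $x\,Q\,y$ implies
$h(x)\,R\,h(y)$, and a \emph{reduction} if the converse holds as well.
A $\Sii$ quasi-order (equivalence relation) is \emph{$\Sii$-complete}
if every $\Sii$ quasi-order (equivalence relation) on $\k^\k$ has a
Borel reduction to it. We write $X\,E_\NS\,Y$ if $X,Y\in2^\k$ agree on
a club.
\end{definition}

Structures with domain $\k$ in a countable relational vocabulary are
coded by elements of $2^\k$ in the usual way. We write $\eqk$ for
$L_{\infty\k}$-equivalence. The following facts are standard; see
\cite{FHK}.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item An intersection of $\k$ dense open sets is dense, and every Borel
function is continuous on such an intersection.
\item $\Sii$ sets are closed under Borel images and preimages, and not
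all of them are $\Dii$.
\item If $(\A,\bar a)\eqk(\B,\bar b)$ and $\bar c$ is a tuple in $\A$,
all tuples being of length $<\k$, then
$(\A,\bar a,\bar c)\eqk(\B,\bar b,\bar d)$ for some $\bar d$. The
relation $\eqk$ is $\Dii$, because the corresponding game of length
$\o$ is determined.
\end{enumerate}
\end{fact}

For $T\subseteq\bigcup_{\b<\k}(2^\b)^n$ and a limit ordinal $\a\le\k$
let
$$[T]_\a=\{\bar x\in(2^\a)^n\mid \bar x\rest\b\in T\text{ for
unboundedly many }\b<\a\}.$$

\begin{lemma}\label{lem:nf}
Every $\Sii$ subset of $(2^\k)^n$ is the projection of a set
$[T]_\k\subseteq(2^\k)^{n+1}$.
\end{lemma}
\begin{proof}
Code elements of $\k^\k$ by their graphs. The given set is then the
projection of an intersection $\bigcap_{i<\k}O_i$ of open subsets of
$(2^\k)^{n+1}$. For $\bar p$ of length $\b$, let $o(\bar p)$ be the
largest $j\le\b$ with $[\bar p]\subseteq\bigcap_{i<j}O_i$. Then
$\bar x\in\bigcap_iO_i$ if and only if the non-decreasing function
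$\b\mapsto o(\bar x\rest\b)$ is unbounded. Let $T$ consist of the
$\bar p$ at which $o$ is larger than at all proper initial segments.
\end{proof}

The next argument is a variant of the proof that the club filter lacks
the property of Baire \cite{HS}.

\begin{lemma}\label{lem:lift}
Let $h\colon2^\k\to\k^\k$ be Borel. There is a map $X\mapsto X^*$ such
that $X^*\,E_\NS\,X$ for all $X$ and $X\mapsto h(X^*)$ is Lipschitz.
\end{lemma}
\begin{proof}
Let $h$ be continuous on $D=\bigcap_{i<\k}D_i$, where the $D_i$ are
dense and open. Given $p\in2^{<\k}$ and $i<\k$, we find in $\o$ steps
an extension $q=q(p,i)$ of $p$ such that $[q]\subseteq D_i$ and
$h(Y)\rest\dom q$ is the same for all $Y\in[q]\cap D$. Given $X$, let
$p_0=\es$, $\g_i=\dom p_i$ and $p_{i+1}=q(p_i{}^\frown X(\g_i),i)$,
taking unions at limits. Then $X^*=\bigcup_ip_i$ lies in $D$ and agrees
with $X$ on the club $\{\g_i\mid i<\k\}$. If $\g_i\le\b<\g_{i+1}$, then
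$h(X^*)(\b)$ is determined by $p_{i+1}$, and hence by $X\rest(\b+1)$.
\end{proof}

\section{Essential $\Sii$-completeness of $\qo^\NS$ in $L$}

The aim of this section is the following theorem.

\begin{theorem}[$V=L$]\label{thm:main}
For a $\Sii$ quasi-order $R$ on a Borel subset of $\k^\k$ the following
are equivalent.
\begin{enumerate}
\item $R$ is $\Sii$-complete.
\item There is a Borel homomorphism $h$ from $\qo^\NS$ to $R$ with
$(h(\k),h(\es))\notin R$.
\item Every $\Sii$ quasi-order on $\k^\k$ has a Lipschitz reduction
to~$R$.
\end{enumerate}
In particular, every $\Sii$ quasi-order $R$ with
${\qo^\NS}\subseteq R\subsetneq2^\k\times2^\k$ is $\Sii$-complete.
\end{theorem}

In this section and the next, $V=L$ is used only through the following
principle. It is a relative of the local club condensation of Friedman
and Holy \cite{FH}.

\begin{definition}\label{def:CW}
Given well-orders $<_\a$ of $2^\a$ for $\a\le\k$, an element $x\in2^\k$
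and a set $Z\subseteq H(\k)$, let
$$\HH(x,Z)=\big(H(\k)\cup\{y\in2^\k\mid y\le_\k x\},\in,<_\k,Z\big).$$
The principle $\CW_\k$ (condensing well-orders) says that the
well-orders can be chosen with the following property. For all $x$ and
$Z$, for club many $\a<\k$ there is $N\prec\HH(x,Z)$ such that
$N\cap\k=\a$ and $y\mapsto y\rest\a$ is an order isomorphism from
$N\cap2^\k$ onto $\{z\in2^\a\mid z\le_\a x\rest\a\}$.
\end{definition}

Note that $x\in N$, as $x$ is the last element of the order.

\begin{lemma}
If $V=L$, then $\CW_\k$ holds.
\end{lemma}
\begin{proof}
Let $<_\a$ be $<_L$ restricted to $2^\a$. For club many $\a$ there is
$N'\prec L_{\k^+}$ with $\HH(x,Z)\in N'$ and $N'\cap\k=\a$. The
transitive collapse of $N'$ is a level of $L$, hence an initial segment
of $<_L$. The collapsing map preserves $<_L$ and sends
$y\in N'\cap2^\k$ to $y\rest\a$. So $N=N'\cap\HH(x,Z)$ is as required.
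\end{proof}

We will derive Theorem~\ref{thm:main} from a statement about
propositional theories.

\begin{definition}
A \emph{clause} over $2^\a$ is a pair
$s=(x_1,\dots,x_m;y_1,\dots,y_n)$ of finite, possibly empty, sequences
of elements of $2^\a$. Its \emph{shape} is $(m,n)$. A \emph{valuation}
$f\colon2^\a\to2$ \emph{satisfies} $s$ unless $f(x_i)=1$ for all $i$
and $f(y_j)=0$ for all $j$. We write $\Gamma\models s$ if every
valuation satisfying all clauses in $\Gamma$ satisfies $s$.

A clause over $2^\k$ \emph{holds at} $\a<\k$ if the valuation
$X\mapsto X(\a)$ satisfies it, and \emph{fails at} $\a$ otherwise. A
set of clauses over $2^\k$ is $\Sii$ if its part of each shape is.
Functions and restrictions are applied to clauses entrywise.
\end{definition}

\begin{lemma}[$\CW_\k$]\label{lem:rosser}
Let $\Gamma$ and $W$ be $\Sii$ sets of clauses over $2^\k$. Suppose
that $\Gamma$ is satisfiable and that no clause in $W$ fails at club
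many points. Then there is a Lipschitz $F\colon2^\k\to2^\k$ such that
for every clause $s$:
\begin{enumerate}
\item if $\Gamma\models s$, then $F(s)$ holds at club many points;
\item if $\Gamma\not\models s$, then $F(s)\notin W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nf}, the parts of $\Gamma$ and $W$ of shape $(m,n)$
are the projections of sets $[T^\Gamma_{m,n}]_\k$ and
$[T^W_{m,n}]_\k$.

For limit $\a\le\k$ and $v\in2^\a$, define $(v)_k\in2^\a$ for $k<\o$ by
$(v)_k(\o\b+l)=v(\o\b+\langle k,l\rangle)$, where
$\langle\cdot,\cdot\rangle$ is a pairing function on $\o$. Let
$\langle m,n\rangle$ be the first natural number at which $(v)_1$ is
$1$, with $m=n=0$ if there is none. Let $s_v$ be the clause of shape
$(m,n)$ with entries $(v)_2,\dots,(v)_{m+n+1}$, and let $w_v=(v)_0$.
Every pair consisting of a clause and an element of $2^\a$ has the form
$(s_v,w_v)$, and this decoding commutes with restriction to limit
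ordinals. Below, $(m,n)$ denotes the shape of $s_v$. Put
$$G_\a=\{v\in2^\a\mid(s_v,w_v)\in[T^\Gamma_{m,n}]_\a\},\qquad
\Gamma_\a(v)=\{s_u\mid u\in G_\a,\ u\le_\a v\}.$$
Thus $\Gamma=\{s_v\mid v\in G_\k\}$.

We define valuations $f_\a\colon2^\a\to2$ by recursion on $\a<\k$, and
set
$$F(x)(\b)=f_\b(x\rest\b)\qquad(x\in2^{\le\k},\ \b<\dom x).$$
Then $F(x\rest\a)=F(x)\rest\a$, so $F$ is Lipschitz. If $\a$ is not a
limit, let $f_\a=0$. If $\a\le\k$ is a limit and $f_\b$ is known for
$\b<\a$, then $F$ is known on $2^\a$. Call $v\in2^\a$ a \emph{defect
at $\a$} if
$$(F(s_v),w_v)\in[T^W_{m,n}]_\a\quad\text{and}\quad
\Gamma_\a(v)\not\models s_v.$$
For limit $\a<\k$ there are two cases.
\begin{itemize}
\item If there is a defect at $\a$, let $v$ be the $<_\a$-least one.
Choose $f_\a$ which satisfies $\Gamma_\a(v)$ but not $s_v$.
\item Otherwise choose $f_\a$ which satisfies all those sets
$\Gamma_\a(v)$ that are satisfiable. These form a chain, so this is
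possible by compactness.
\end{itemize}

\begin{claim}\label{cl:refl}
For each $v\in2^\k$ the following hold for club many $\a$.
\begin{enumerate}
\item[\rm(a)] $\Gamma_\a(v\rest\a)$ is satisfiable, and if $v\in G_\k$,
then $v\rest\a\in G_\a$.
\item[\rm(b)] If $v$ is a defect at $\k$, then $v\rest\a$ is a defect
at $\a$.
\item[\rm(c)] Every defect $z\le_\a v\rest\a$ at $\a$ is the
restriction of a defect $u\le_\k v$ at $\k$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $Z\subseteq H(\k)$ code the sets $T^\Gamma_{m,n}$, $T^W_{m,n}$ and
the function $\bigcup_{\b<\k}f_\b$. Take $\a$ and $N\prec\HH(v,Z)$ as
in Definition~\ref{def:CW}. A subset of $\k$ definable with parameters
in $N$ is unbounded in $\k$ if and only if it is unbounded in $\a$.
Hence for $u\in N\cap2^\k$ we have
$u\in G_\k\Leftrightarrow u\rest\a\in G_\a$, and the same equivalence
holds for the first condition in the definition of a defect.

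By the \emph{pattern} of a finite sequence of clauses we mean their
shapes together with the equalities among their entries. Satisfiability
and entailment among finitely many clauses depend only on the pattern.
For $u_1,\dots,u_k\in N\cap2^\k$, restriction to $\a$ preserves the
pattern of $s_{u_1},\dots,s_{u_k}$, because distinct entries differ
below $\a$. Every element $\le_\a v\rest\a$ is the restriction of an
element of $N$. So each finite subset of $\Gamma_\a(v\rest\a)$ has the
pattern of a finite subset of $\Gamma$, and (a) follows.

Let $u\in N\cap2^\k$. By compactness, $\Gamma_\k(u)\models s_u$ if and
only if this is witnessed by finitely many $u_1,\dots,u_k\le_\k u$ in
$G_\k$. The existence of witnesses with a given pattern is first-order
over $\HH(v,Z)$, so they can be found in $N$. Hence
$\Gamma_\k(u)\models s_u$ if and only if
$\Gamma_\a(u\rest\a)\models s_{u\rest\a}$. So $u$ is a defect at $\k$
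if and only if $u\rest\a$ is a defect at $\a$. This gives (b) and (c).
\end{proof}

\begin{claim}\label{cl:nodefect}
There is no defect at $\k$.
\end{claim}
\begin{proof}
Suppose $v$ is the least one. By (b) and (c), for club many $\a$ the
least defect at $\a$ is $v\rest\a$. For these $\a$ the valuation $f_\a$
does not satisfy $s_v\rest\a$, which means that $F(s_v)$ fails at $\a$.
But $F(s_v)\in W$, as $v$ is a defect. This contradicts the assumption
on~$W$.
\end{proof}

If $\Gamma\not\models s$ and $F(s)\in W$, then a code for $s$ together
with a witness of $F(s)\in W$ is a defect at $\k$. So
Claim~\ref{cl:nodefect} gives (ii).

For (i), let $u\in G_\k$. By the two claims, for club many $\a$ the set
$\Gamma_\a(u\rest\a)$ is satisfiable and contains $s_u\rest\a$, and
there is no defect $\le_\a u\rest\a$. In both cases of its definition,
$f_\a$ then satisfies $\Gamma_\a(u\rest\a)$. Thus each clause in
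$\Gamma$ is satisfied by the valuation $x\mapsto F(x)(\a)$ for club
many $\a$. If $\Gamma\models s$, then finitely many clauses in $\Gamma$
entail $s$, so the same is true of~$s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i), and (i) implies (ii) because $\qo^\NS$ is
$\Sii$. Assume (ii). By Lemma~\ref{lem:lift} we may take $h$ to be
Lipschitz. Let $Q$ be a $\Sii$ quasi-order on $\k^\k$. Let
$c\colon\k^\k\to2^\k$ send a function to its graph, coded by G\"odel
pairing. This is a Lipschitz injection. Put
$$\Gamma=\{(c(x);c(y))\mid x\,Q\,y\},\qquad
W=\{(X;Y)\mid h(X)\,R\,h(Y)\}.$$
For each $x$, the characteristic function of $\{c(z)\mid x\,Q\,z\}$
satisfies $\Gamma$. Hence $\Gamma\models(c(x);c(y))$ if and only if
$x\,Q\,y$. If $(X;Y)\in W$ failed at club many points, we would have
$\k\qo^\NS X$ and $Y\qo^\NS\es$, and so
$h(\k)\,R\,h(X)\,R\,h(Y)\,R\,h(\es)$, contrary to (ii).

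Let $F$ be given by Lemma~\ref{lem:rosser} and let $g=h\circ F\circ c$.
If $x\,Q\,y$, then $F(c(x))\qo^\NS F(c(y))$, so $g(x)\,R\,g(y)$.
Otherwise $(F(c(x));F(c(y)))\notin W$, so $(g(x),g(y))\notin R$. This
proves (iii).

For the last assertion let $h$ be the identity. If $\k\,R\,\es$, then
$X\,R\,\k\,R\,\es\,R\,Y$ for all $X$ and $Y$, which was excluded.
\end{proof}

\begin{xrem}
The definability of $R$ cannot be dropped, since inclusion modulo a
prime ideal has only two classes. Nor can $\NS$ be replaced by the
ideal of bounded sets, which is Borel.
\end{xrem}

\section{Corollaries to Theorem~\ref{thm:main}}\label{sec:cor}

\subsection{Equivalence relations and ideals in $L$}

\begin{theorem}[$V=L$]\label{thm:eq}
A $\Sii$ equivalence relation $E$ is $\Sii$-complete if and only if
there is a Borel homomorphism from $E_\NS$ to $E$ whose range meets at
least two classes. In that case the reductions can be taken to be
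Lipschitz. In particular, every $\Sii$ equivalence relation on $2^\k$
which contains $E_\NS$ and has at least two classes is
$\Sii$-complete.
\end{theorem}
\begin{proof}
Necessity is clear. Let $h_0$ be a Borel homomorphism with $h_0(X_0)$
and $h_0(X_1)$ inequivalent. Then
$h(X)=h_0((X_1\cap X)\cup(X_0\setminus X))$ is a Borel homomorphism
with $h(\es)$ and $h(\k)$ inequivalent. Repeat the proof of
Theorem~\ref{thm:main} for an equivalence relation $Q$, with $E$ in
place of $R$. If $(X;Y)$ fails at club many points, then
$X\,E_\NS\,\k$ and $Y\,E_\NS\,\es$, so $(X;Y)\notin W$. Since $Q$ is
symmetric, $x\,Q\,y$ implies $F(c(x))\,E_\NS\,F(c(y))$. So $g$ is again
a reduction.
\end{proof}

Let $I\supseteq\NS$ be a proper $\Sii$ ideal on $\k$, not necessarily
normal or even countably complete. By Theorems~\ref{thm:main}
and~\ref{thm:eq}, inclusion and equality modulo $I$ are
$\Sii$-complete in $L$. The Boolean operations can be preserved too.

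\begin{theorem}[$V=L$]\label{thm:ideals}
Let $I$ and $J$ be proper $\Sii$ ideals on $\k$ with $\NS\subseteq I$.
Then some Lipschitz map induces an embedding of Boolean algebras
$\mathcal P(\k)/J\to\mathcal P(\k)/I$.
\end{theorem}
\begin{proof}
Let $\Gamma$ consist of the clauses $(\bar x;\bar y)$ with
$\bigcap_ix_i\setminus\bigcup_jy_j\in J$, and define $W$ in the same
way from $I$. Every ultrafilter disjoint from $J$ gives a valuation
satisfying $\Gamma$. It follows that $\Gamma$ is satisfiable and that
$\Gamma\models s$ if and only if $s\in\Gamma$. No club belongs to $I$,
so Lemma~\ref{lem:rosser} applies. It gives a Lipschitz $F$ with
$s\in\Gamma\Leftrightarrow F(s)\in W$. Every Boolean equation is
equivalent to a finite set of clauses, so $F$ induces an embedding.
\end{proof}

\subsection{$\Sii$-completeness of $\qo_\DLO$ for all $\k$ in $L$}

Let $\qo_\DLO$ be the embeddability relation on dense linear orders
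without end-points with domain $\k$. The orders used below are
essentially those of \cite{HKM}, which go back to Baumgartner
\cite{Bau}. Theorem~\ref{thm:main} lets us replace the
non-embeddability argument of \cite{HKM}, which assumes
$\lambda^\o<\k$ for all $\lambda<\k$, by a comparison of two orders.

\begin{theorem}[$V=L$]\label{thm:DLO}
The quasi-order $\qo_\DLO$ is $\Sii$-complete for every regular
$\k>\o$.
\end{theorem}
\begin{proof}
Let $G$ be the club of infinite additively indecomposable ordinals
below $\k$. For $X\subseteq\k$ let $I(X)$ be the set of strictly
increasing $p\in\k^\o$ with $\sup p\in X\cup(\k\setminus G)$. Let
$h(X)=I(X)\times\QQ$. Both sets are ordered lexicographically. Fix an
enumeration of $h(\k)$ in type $\k$. Listing $h(X)$ in the induced
order makes $h$ a continuous map into the codes of dense linear orders.

Suppose $X\cap C\subseteq Y$ for a club $C\subseteq G$. Let $f(\a)=\a$
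if $\a$ is a limit point of $C$, and $f(\a)=\min(C\setminus\a)+\a$
otherwise. Then $f$ is strictly increasing and continuous. In the
second case $f(\a)\notin G$ if $\a>0$, since $f(\a)$ is a sum of two
smaller ordinals. Hence $p\mapsto f\circ p$ embeds $I(X)$ into $I(Y)$,
and $h$ is a homomorphism from $\qo^\NS$ to $\qo_\DLO$.

It remains to show that $I(\k)$ does not embed into $h(\es)$. Call a
linear order \emph{thin} if it is a well-ordered sum of orders that
contain no copy of $\k$. Suborders of thin orders are thin. Since $G$
is closed, $I(\es)$ is the union of the sets
$$I_n=\{p\in I(\k)\mid G\cap(p(n),\sup p]=\es\},\qquad n<\o.$$
The elements of $I_n$ with a given restriction to $n+1$ form a convex
subset of $I_n$ contained in some $\d^\o$ with $\d<\k$. The order
$\d^\o$ contains no copy of $\k$, because along such a copy the
coordinates would stabilize one after another. So $I_n$ is thin, and
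$h(\es)$ is a countable union of thin orders.

Suppose $I(\k)$ is such a union. It is a complete metric space, as a
closed subset of a countable product of discrete spaces. So some thin
set $P$ is a dense subset of a non-empty basic open set. Let $p<q$ in
$P$ first differ at $n$. For each $\xi>p(n+1)$ some element of $P$
extends $(p\rest(n+1))^\frown\xi$. This gives a copy of $\k$ in $P$
between $p$ and $q$. Hence each summand of $P$ has at most one point,
and $P$ is both well-ordered and densely ordered. As $P$ is infinite,
this is a contradiction.
\end{proof}

\section{Dichotomy for isomorphism-invariant relations in~$L$}

\begin{theorem}[$V=L$]\label{thm:dich}
The following are equivalent for a regular $\k>\o$.
\begin{enumerate}
\item $\k$ is not weakly compact.
\item In every countable vocabulary, every $\Sii$ equivalence relation
$E\supseteq{\cong}$ on the structures with domain $\k$ either contains
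$\eqk$ or is $\Sii$-complete.
\end{enumerate}
Moreover, if {\rm(i)} holds and such an $E$ splits an $\eqk$-class
$\mathcal K$, then every $\Sii$ equivalence relation is continuously
reducible to $E\rest\mathcal K$.
\end{theorem}

For example, let $E$ be isomorphism on the models of a first-order
theory, with the non-models forming one class. If $E$ contains $\eqk$,
then it agrees with $\eqk$ on the models, so it is $\Dii$. This
recovers the dichotomy of \cite{HKM}.

In view of Theorem~\ref{thm:eq}, the main task is to prove the
following.

\begin{theorem}[$V=L$]\label{thm:path}
Suppose that $\k$ is not weakly compact and that $\A\eqk\B$ have domain
$\k$. Then there is a continuous homomorphism $h$ from $E_\NS$ to
$\cong$ with $h(\es)\cong\A$ and $h(\k)\cong\B$.
\end{theorem}

We assume $V=L$ for the rest of the section. Let
$\Lambda=\{\a<\k\mid L_\a\prec L_\k\}$. This is a club. For
$\a\in\Lambda$ the set $L_\a=J_\a$ satisfies $\ZF^-$, that is, ZF
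without the power set axiom. By reflection, $\Lambda\cap\a$ is club in
$\a$ if also $\cf\a>\o$. An \emph{$\a$-level} is a set $L_\nu$ with
$\nu>\a$ which satisfies $\ZF^-$ and ``$\a$ is regular and
uncountable''.

\subsection{A square sequence on $2^{\le\k}$}

We first need the embeddings that underlie Jensen's global square
sequence \cite{Jen}; compare \cite{Zem}. We claim no novelty for the
next lemma, but include a proof of the exact form we use. The stopping
criterion in the proof is borrowed from \cite{FK}.

\begin{lemma}\label{lem:jensen}
To each singular $\a\in\Lambda$ one can assign an ordinal $\d(\a)>\a$,
a set $D_\a\subseteq\Lambda\cap\a$ of singular ordinals, and
$\Sigma_0$-elementary maps $\pi_{\b\a}\colon J_{\d(\b)}\to J_{\d(\a)}$
for $\b\in D_\a$, so that:
\begin{enumerate}
\item every $\a$-level is an element of $J_{\d(\a)}$;
\item $D_\a$ is closed in $\a$, and unbounded if $\cf\a>\o$;
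\item if $\b\in D_\a$, then $D_\b=D_\a\cap\b$, $\pi_{\b\a}$ is the
identity on $\b$, $\pi_{\b\a}(\b)=\a$, and
$\pi_{\b\a}\circ\pi_{\b'\b}=\pi_{\b'\a}$ for $\b'\in D_\b$;
\item if $D_\a$ is unbounded in $\a$, then
$J_{\d(\a)}=\bigcup_{\b\in D_\a}\ran\pi_{\b\a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M^n_\d=(J_{\rho^n_\d},A^n_\d)$ be the $n$-th reduct of $J_\d$,
with $M^0_\d=(J_\d,\es)$, and let $p^{n+1}_\d\in M^n_\d$ be the
standard parameter. Write $\hgt M$ for the ordinal height of $M$ and
$\Hull_M$ for its $\Sigma_1$ Skolem hull. We use the following basic
facts (\cite{Jen}, \cite[Ch.~VI]{Dev}).
\begin{enumerate}
\item[(F1)] The reducts are amenable. $M^k_\d$ is the $\Sigma_1$ hull
of $M^{k+1}_\d\cup\{p^{k+1}_\d\}$, and $A^{k+1}_\d$ codes the
$\Sigma_1$ theory of $M^k_\d$ in these parameters. Allowing parameters,
a subset of $M^n_\d$ is $\Sigma_{n+1}$ over $J_\d$ if and only if it is
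$\Sigma_1$ over $M^n_\d$, and for $n>0$ some partial $\Sigma_n(J_\d)$
function maps $\hgt M^n_\d$ onto $J_\d$.
\item[(F2)] Let $\sigma$ be a $\Sigma_0$-elementary map of an amenable
structure $(J_\rho,A)$ into $M^n_\d$. Then this structure is
$M^n_{\bar\d}$ for a unique $\bar\d$. Moreover $\sigma$ has a unique
\emph{extension} $\pi\colon J_{\bar\d}\to J_\d$ which, for all $k<n$,
maps $M^k_{\bar\d}$ $\Sigma_1$-elementarily into $M^k_\d$ and sends
$p^{k+1}_{\bar\d}$ to $p^{k+1}_\d$.
\end{enumerate}
If $Y=\ran\sigma$ in (F2), then $\pi[M^k_{\bar\d}]=Y_k$, where
$$Y_n=Y,\qquad Y_k=\Hull_{M^k_\d}(Y_{k+1}\cup\{p^{k+1}_\d\}).$$

For a reduct $M$ with $\a\le\hgt M$ and $q\in M$, consider the closed
set
$$K_\a(M,q)=\{\xi<\a\mid\Hull_M(\xi\cup\{q\})\cap\a\subseteq\xi\}.$$
Say that $M$ \emph{stops} $\a$ if some $K_\a(M,q)$ is bounded in $\a$.
No reduct stops an uncountable regular cardinal. Let $\a\in\Lambda$ be
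singular, and take the lexicographically least $(\d,n)$ with $\d\ge\a$
for which a $\Sigma_{n+1}(J_\d)$ function maps a bounded subset of $\a$
cofinally into $\a$. By (F1), $M^n_\d$ has height at least $\a$ and
stops $\a$. So there is a least pair $(\d(\a),n(\a))$ whose reduct
$M_\a$ stops $\a$, and no function in $J_{\d(\a)}$ singularizes $\a$.
A reduct which is definable over $L_\a$ or over an $\a$-level does not
stop $\a$. This gives $\d(\a)>\a$ and (i).

If $K_\a(M_\a,q)$ is bounded, then by (F2) the hull of $\a\cup\{q\}$
collapses to an $n(\a)$-th reduct that stops $\a$. By minimality this
reduct is $M_\a$. So there is a $<_J$-least $p_\a$ with
$M_\a=\Hull_{M_\a}(\a\cup\{p_\a\})$. As $q$ lies in this hull,
$\g(\a)=\sup K_\a(M_\a,p_\a)$ is below $\a$.

Put a singular $\b\in\Lambda\cap\a$ into $D_\a$ if $n(\b)=n(\a)$,
$\g(\b)=\g(\a)$, and there is a $\Sigma_0$-elementary
$\sigma\colon M_\b\to M_\a$ which is the identity on $\b$, sends $p_\b$
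to $p_\a$, and whose extension sends $\b$ to $\a$. Such a $\sigma$ is
unique, since $\Sigma_1$ statements persist upwards. Let $\pi_{\b\a}$
be its extension.

Fix $\a$ and write $\d,n,M,p,\g$ for its data. For $\eta\le\hgt M$ let
$\Hull^\eta$ be given by the part of the $\Sigma_1$ Skolem function of
$M$ that is witnessed in the level $S_\eta$ of Jensen's auxiliary
hierarchy. If $\eta$ is a limit and $M|\eta=(S_\eta,A^n_\d\cap S_\eta)$
is amenable, this is the hull operation of $M|\eta$. Let
$$K^\eta=\{\xi<\a\mid\Hull^\eta(\xi\cup\{p\})\cap\a\subseteq\xi\}.$$
Call $(\b,\eta)$ \emph{good} if $\b\in\Lambda$, $\g<\b\le\a$, the
ordinal $\eta\ge\b$ is a limit, $M|\eta$ is amenable and contains $p$,
and for $Y=\Hull^\eta(\b\cup\{p\})$ we have:
\begin{enumerate}
\item[(a)] $\a\in Y_0$ and $Y_0\cap\a=\b$;
\item[(b)] $K^\eta\cap(\g,\b)=\es$;
\item[(c)] $K_\a(M^k_\d,q)$ is unbounded in $\b$ for all $k<n$ and
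$q\in Y_k$.
\end{enumerate}

\begin{claim}\label{cl:good}
If $(\b,\eta)$ is good, then $\b$ is singular, $Y$ collapses to $M_\b$,
$p$ collapses to $p_\b$, $n(\b)=n$ and $\g(\b)=\g$. An ordinal $\b<\a$
is in $D_\a$ if and only if some $(\b,\eta)$ is good, and then
$\ran\pi_{\b\a}=Y_0$.
\end{claim}
\begin{proof}
Let $\sigma\colon M^n_{\bar\d}\to M$ be the inverse collapse of $Y$,
let $\pi$ be its extension, and let $\sigma(\bar p)=p$. By (a),
$\pi(\b)=\a$. We have $K_\b(M^n_{\bar\d},\bar p)=K^\eta\cap\b$, whose
supremum is $\g$ by (b). So $M^n_{\bar\d}$ stops $\b$. For $k<n$,
$\Sigma_1$-elementarity gives
$$K_\b(M^k_{\bar\d},q)=K_\a(M^k_\d,\pi(q))\cap\b,$$
so $M^k_{\bar\d}$ does not stop $\b$, by (c). For $\b<\d'<\bar\d$ the
map $\pi$ is fully elementary from $J_{\d'}$ to a level below $J_\d$,
so no reduct of $J_{\d'}$ stops $\b$. Hence $M^n_{\bar\d}=M_\b$ and
$n(\b)=n$. This structure is the hull of $\b\cup\{\bar p\}$. If
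$p_\b<_J\bar p$, then $\sigma(p_\b)<_Jp$ and
$p\in\Hull_M(\a\cup\{\sigma(p_\b)\})$, against the choice of $p$. So
$p_\b=\bar p$ and $\g(\b)=\g$.

Conversely, let $\sigma$ witness $\b\in D_\a$, and let $\eta$ be the
supremum of the ordinals in its range. Then $M|\eta$ is amenable, and
$\sigma$ is cofinal in it, hence $\Sigma_1$-elementary into it. So
$\ran\sigma=Y$. Condition (a) is clear, and (b) and (c) follow from the
two identities for $K_\b$ above.
\end{proof}

Let $(\b',\eta')$ and $(\b,\eta)$ be good with $\b'<\b$. Since
$\b'\in K^{\eta'}$, condition (b) gives $\eta'<\eta$. So the first hull
is contained in the second, and the embedding of $M_{\b'}$ into $M$
factors through that of $M_\b$. Together with the uniqueness in (F2),
this gives (iii). The supremum of an increasing sequence of good pairs
is good, its sets $Y_k$ being the unions of the earlier ones. So $D_\a$
is closed. If $D_\a$ is unbounded, we obtain a good pair $(\a,\eta)$ in
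this way. By Claim~\ref{cl:good}, its inverse collapse maps $M$ to $M$
and fixes $p$ and all ordinals below $\a$. So it is the identity, and
(iv) follows.

Finally suppose $\cf\a>\o$. For $\eta<\hgt M$ the partial Skolem
function defining $K^\eta$ belongs to $J_\d$, where $\a$ is regular. So
$K^\eta$ is club in $\a$. These sets decrease continuously and their
intersection is $K_\a(M,p)$. Hence
$\b_\eta=\min(K^\eta\setminus(\g+1))$ is a continuous non-decreasing
function of $\eta$, cofinal in $\a$. In particular $\cf(\hgt M)>\o$. We
show that $(\b,\eta)$ with $\b=\b_\eta$ is good for club many $\eta$.
Only (a) and (c) need an argument. Let $m\le n$ be largest with
$\a\in M^m_\d$.

If $m=n$, then $Y\cap\a=\b$ and $\a\in Y$ once $\eta$ is large. If
$m<n$, then $\hgt M^k_\d=\a$ for $m<k\le n$. For club many $\eta$ we
then have $\b=\eta$, and $\b$ is a limit point of each of the clubs
$K_\a(M^k_\d,p^{k+1}_\d)$, $m\le k<n$. For these $k$, downward
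induction gives $Y_{k+1}=J_\b$,
$Y_k=\Hull_{M^k_\d}(\b\cup\{p^{k+1}_\d\})$ and $Y_k\cap\a=\b$. Each
$q\in Y_k$ lies in the hull of $\xi\cup\{p^{k+1}_\d\}$ for some
$\xi<\b$, so (c) holds for $k\ge m$. Also $\a\in Y_m$ once $\b$ is
large.

In both cases $\a\in Y_m$ and $Y_m\cap\a=\b$. So the extension sends
$\b$ to $\a$, which is (a). Now let $k<m$ and $q\in Y_k$. The set
$K_\a(M^k_\d,q)$ is $\Pi_1$ over $M^k_\d$ in $q$ and $\a$. Applying the
coding in (F1) $m-k$ times, we see that it is $\Sigma_0$ over $M^m_\d$
in parameters from $Y_m$. By amenability it belongs to $Y_m$. It is
unbounded in $\a$, and therefore in $Y_m\cap\a=\b$. This proves (c).
\end{proof}

Let $\lhd$ be the well-order of $2^\a$ which lists the constant
functions $0$ and $1$ first, and the others according to $<_L$. The
next lemma attaches to each $X\in2^\a$ a closed set and a
``representative'' $X'$, coherently along all branches of $2^{\le\k}$.

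\begin{lemma}\label{lem:square}
Suppose $\k$ is not weakly compact. To all $\a\in\Lambda\cup\{\k\}$ and
$X\in2^\a$ one can assign $X'\in2^\a$ with $X'\unlhd X$, and a set
$C(X)\subseteq\Lambda\cap\a$ closed in $\a$, so that:
\begin{enumerate}
\item If $X$ is constant, then $X'=X$ and $C(X)=\Lambda\cap\a$.
\item If $\b\in C(X)$ and $r=X\rest\b$, then $C(r)=C(X)\cap\b$ and
$r'=X'\rest\b$. Moreover $r$ is constant only if $X$ is, and $r'=r$
only if $X'=X$.
\item If $\a<\k$ and $\cf\a>\o$, then $C(X)$ is unbounded in $\a$.
\item If $X'\ne X$, then $X\rest\b\in L_\a$ for all $\b<\a$.
\item If $\a=\k$ and $X$ is not $\lhd$-least in its $E_\NS$-class, then
$X'\lhd X$, $X'\,E_\NS\,X$, and $C(X)$ is unbounded in $\k$.
\end{enumerate}
\end{lemma}
\begin{proof}
There is a stationary $P\subseteq\k$ such that $P\cap\a$ is
non-stationary in $\a$ for every uncountable regular $\a<\k$. This is
trivial for successor $\k$, and is a theorem of Jensen \cite[\S6]{Jen}
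for inaccessible $\k$.

Define the assignment on constant functions by (i), and let $X\in2^\a$
be non-constant. An $\a$-level \emph{settles} $X$ if it contains $X$
and $P\cap\a$ and satisfies
\begin{center}
``$P\cap\a$ is non-stationary, or some $Y\lhd X$ agrees with $X$ on a
club''.
\end{center}
If $\a<\k$ is regular, then $L_{\a^+}$ settles $X$. If $\a=\k$, then
$X$ is settled exactly when it is not least in its $E_\NS$-class.

\emph{Case 1: $X$ is settled.} Let $L_\nu$ be the least level settling
it. Let $X'$ be the $\lhd$-least function which, in $L_\nu$, agrees
with $X$ on a club. Let $C(X)$ consist of those $\b<\a$ for which the
full Skolem hull of $\b\cup\{X,P\cap\a\}$ in $L_\nu$ meets $\a$ exactly
in $\b$. Each definable Skolem function has club many closure points in
$\a$, as $\a$ is regular in $L_\nu$. So $C(X)$ is closed, and it is
unbounded if $\cf\a>\o$.

For $\b\in C(X)$ the hull meets $L_\a$ in $L_\b$, so $\b\in\Lambda$. By
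elementarity, $X\rest\b$ is non-constant and the hull collapses to the
least level settling $X\rest\b$. This gives (ii). Clause (iv) holds
because $\a$ is a cardinal in $L_\nu$, and (v) holds because $P$ is
stationary.

\emph{Case 2: $X$ is not settled.} Let $X'=X$. If $\a=\k$, let
$C(X)=\es$. Otherwise $\a$ is singular, and we let
$$C(X)=\{\b\in D_\a\mid X\rest\b\text{ is non-constant and not
settled}\}.$$
Clause (ii) is immediate. Write $z_\b=(X\rest\b,P\cap\b)$. If
$\g\in D_\b$ and $z_\b\in\ran\pi_{\g\b}$, then
$\pi_{\g\b}(z_\g)=z_\b$. Also, $\pi_{\g\b}$ is fully elementary on each
transitive set in its domain.

Let $\b<\a$ be a limit point of $C(X)$. Then $\b\in D_\a$ and $D_\b$ is
unbounded in $\b$. Suppose $L_\nu$ settles $X\rest\b$. By
Lemma~\ref{lem:jensen}(i),(iv), both $L_\nu$ and $z_\b$ are in
$\ran\pi_{\g\b}$ for all large $\g\in D_\b$. For these $\g$ the
preimage of $L_\nu$ settles $X\rest\g$, a contradiction. So $C(X)$ is
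closed.

Suppose $\cf\a>\o$ and $C(X)$ is bounded. Then $X\rest\b$ is settled
for all large $\b\in D_\a$. So for each large limit point $\b$ of
$D_\a$ there is $\g\in D_\b$ with $z_\b\in\ran\pi_{\g\b}$. By pressing
down, and since the ranges increase with $\g$, a single $\g$ works for
unboundedly many $\b$. For these $\b$ the pair
$\pi_{\g\a}(z_\g)=\pi_{\b\a}(z_\b)$ agrees with $z_\a$ below $\b$.
Hence it equals $z_\a$. But then $\pi_{\b\a}$ sends a level settling
$X\rest\b$ to a level settling $X$, a contradiction. This proves (iii).
\end{proof}

\subsection{Proof of the dichotomy}

As in \cite{Sh81}, we build structures from small pieces of $\A$ and
use a square sequence to pass limits of uncountable cofinality. In
addition we build an isomorphism between the structures for $X$ and
$X'$ along $C(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $U$ be a set of size $<\k$, thought of as a set of variables. By a
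\emph{type on $U$} we mean the $L_{\infty\k}$-type of a function from
$U$ into $\A$ or into $\B$. The function need not be injective. By
Fact~\ref{fact:basic}(iii) we have the \emph{extension property}: a
realization of a restriction of a type $t$, in either structure,
extends to a realization of $t$ in the same structure.

We use the elements of $L_\k$ as variables, and fix the assignment of
Lemma~\ref{lem:square}. For $\b\in\Lambda$ and $r\in2^\b$ with
$r'\ne r$, reserve the block of variables $B_r=\{r\}\times2\times L_\b$.
The blocks are pairwise disjoint. For $\a\in\Lambda$, the block $B_r$
is contained in $L_\a$ if $r\in L_\a$, and is disjoint from $L_\a$
otherwise. For $X\in2^\a$ with $X'\ne X$ put
$$U_X=\bigcup\{B_{X\rest\b}\mid\b\in C(X)\}.$$
By Lemma~\ref{lem:square}(iv), $U_X\subseteq L_\a$.

By recursion on $\a\in\Lambda$ we choose, for each $X\in2^\a$, a type
$t_X$ on $L_\a$ with the following properties.
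\begin{enumerate}
\item[(1)] $t_X$ extends $t_{X\rest\b}$ for all $\b\in\Lambda\cap\a$.
\item[(2)] If $X'=X$, we also choose a realization $e_X$ of $t_X$ which
extends $e_{X\rest\b}$ for all $\b\in C(X)$. It lies in $\B$ if $X$ is
constantly $1$, and in $\A$ otherwise.
\item[(3)] If $X'\ne X$, then $t_X$ and $t_{X'}$ agree on $U_X$.
\end{enumerate}
Once (3) holds for $r$, the extension property gives realizations $e^0$
of $t_r$ and $e^1$ of $t_{r'}$ in $\A$ which agree on $U_r$. Let $s_r$
be the type on $B_r$ of the function $(r,i,v)\mapsto e^i(v)$. Its two
halves are copies of $t_r$ and $t_{r'}$, and it says that
$(r,0,u)=(r,1,u)$ for $u\in U_r$. The last requirement is:
\begin{enumerate}
\item[(4)] Let $\b\in\Lambda$ and $r\in2^\b\cap L_\a$ with $r'\ne r$.
If $X\rest\b=r$, then $t_X$ extends $s_r$ and says that $(r,0,v)=v$ for
all $v\in L_\b$. If $X\rest\b=r'$, then $t_X$ extends $s_r$ and says
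that $(r,1,v)=v$ for all $v\in L_\b$.
\end{enumerate}

When $C(X)$ is bounded, (2) and (3) can be obtained from (1) and (4).
This is trivial if $C(X)=\es$. Otherwise let $r=X\rest\max C(X)$. For
(2), extend $e_r$ by the extension property. For (3), note that
$U_X=U_r\cup B_r$. By (4), both $t_X$ and $t_{X'}$ extend $s_r$, and
both say that $u=(r,0,u)=(r,1,u)$ for $u\in U_r$. So they agree
on~$U_X$.

For $\a=\min\Lambda$ choose the types arbitrarily.

\emph{Successor step.} Let $\a$ be the next element of $\Lambda$ after
$\g$. Take a realization $e$ of $t_{X\rest\g}$, with $e=e_{X\rest\g}$
if $X$ is constant. We extend $e$ to $L_\a$. Consider
$r\in L_\a\setminus L_\g$ as in (4); its length $\b$ is at most $\g$.
If $X\rest\b=r$, then $(r,0,v)\mapsto e(v)$ realizes one half of $s_r$.
We extend it to a realization of $s_r$, and use this as $e\rest B_r$.
The case $X\rest\b=r'$ is symmetric. The variable $\g$ lies in no
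block; send it to the least element of the structure outside $e[L_\g]$.
Define $e$ arbitrarily on the remaining variables, and let $t_X$ be its
type. If $X$ is constant, let $e_X=e$. Then (1) and (4) hold, and
$C(X)$ is bounded.

\emph{Limit step.} Let $\a$ be a limit point of $\Lambda$. Here (4)
follows from (1). We define $t_X$ by recursion along $\lhd$.

If $C(X)$ is bounded, then $\cf\a=\o$. Take an increasing sequence
$(\a_n)_{n<\o}$ in $\Lambda$ cofinal in $\a$. By the extension property
there is an increasing sequence of realizations of the types
$t_{X\rest\a_n}$. Let $t_X$ be the type of their union.

If $C(X)$ is unbounded and $X'=X$, let
$e_X=\bigcup_{\b\in C(X)}e_{X\rest\b}$ and let $t_X$ be its type. The
union is increasing by (2) and Lemma~\ref{lem:square}(ii).

If $C(X)$ is unbounded and $X'\lhd X$, let $e'$ realize $t_{X'}$ and
define
$$e(v)=e'(X\rest\b,0,v)\qquad(\b\in C(X),\ v\in L_\b).$$
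To see that this does not depend on $\b$, let $\b<\tilde\b$ be in
$C(X)$, and put $r=X\rest\b$, $\tilde r=X\rest\tilde\b$ and
$u=(r,0,v)$. Then $u\in U_{\tilde r}$, and $t_{\tilde r}$ says that
$u=v$. So (4) for $X'$ and $\tilde r$ gives
$$e'(\tilde r,0,v)=e'(\tilde r,0,u)=e'(\tilde r,1,u)=e'(u).$$
Let $t_X$ be the type of $e$. Since $e'\rest B_r$ realizes $s_r$, the
function $e\rest L_\b$ realizes $t_r$, which gives (1). Each $u\in U_X$
lies in $U_r$ for some such $r$, and then
$e(u)=e'(r,0,u)=e'(r,1,u)=e'(u)$. This gives (3) and completes the
recursion.

For $X\in2^\k$, the types $t_{X\rest\a}$ describe a structure $h(X)$.
Its elements are the variables modulo the equalities in these types,
and its relations are read off from the types. Every successor step
adds a new element, so $h(X)$ has size $\k$. We identify its domain
with $\k$ by listing the elements in the order of their $<_L$-least
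representatives. Then $h$ is continuous.

If $X$ is constant, $\bigcup_\a e_{X\rest\a}$ induces an embedding of
$h(X)$ into $\A$ or $\B$. It is onto by the choices made at successor
steps. So $h(\es)\cong\A$ and $h(\k)\cong\B$.

Suppose $X$ is not $\lhd$-least in its $E_\NS$-class. Then $C(X)$ is
unbounded, so by (4) every element of $h(X)$, and every element of
$h(X')$, is represented by a variable in $U_X$. By (3), applied to
$X\rest\b$ for $\b\in C(X)$, the identity on $U_X$ induces an
isomorphism $h(X)\cong h(X')$. By induction along $\lhd$ we get
$h(X)\cong h(X_0)$, where $X_0$ is the least element of the class of
$X$. So $h$ is a homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Assume (i). Let $\A$ and $\B$ be $E$-inequivalent members of an
$\eqk$-class $\mathcal K$. Let $E^+$ agree with $E$ on $\mathcal K$ and
have the complement of $\mathcal K$ as a single class. Since
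$\mathcal K$ is $\Dii$, the relation $E^+$ is $\Sii$, and it contains
$\cong$. By Theorems~\ref{thm:path} and~\ref{thm:eq}, every $\Sii$
equivalence relation is continuously reducible to $E^+$. Given such a
relation $Q$, reduce the disjoint union of two copies of $Q$ to $E^+$.
At most one class is mapped outside $\mathcal K$, so one of the copies
is reduced to $E\rest\mathcal K$. This proves (ii) and the last
assertion.

Now let $\k$ be weakly compact. By a theorem of Shelah \cite{Sh82} (see
also \cite{SV}), some $\eqk$-class $\mathcal K$ of structures of size
$\k$ consists of exactly two isomorphism classes. (A vocabulary of size
$\le\k$ can be made countable by indexing its relations by a new sort
$(\k,<)$.) Both classes are $\Sii$ and $\mathcal K$ is $\Dii$, so both
are $\Dii$. The partition of all structures into one of these classes
and its complement is a counterexample to (ii).
\end{proof}

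There is a corresponding dichotomy for sets.

\begin{corollary}[$V=L$]
Suppose $\k$ is not weakly compact, and let $D$ be a $\Sii$ set of
structures which is closed under isomorphism. Then either $D$ is closed
under $\eqk$, or every $\Sii$ subset of $2^\k$ is a continuous preimage
of $D$. In particular, every isomorphism-invariant $\Dii$ set is closed
under $\eqk$.
\end{corollary}
\begin{proof}
Suppose $\A\eqk\B$ with $\A\notin D$ and $\B\in D$, and take $h$ from
Theorem~\ref{thm:path}. Given a $\Sii$ set $U$, apply
Lemma~\ref{lem:rosser} to $\Gamma=\{(\ ;x)\mid x\in U\}$ and
$W=\{(\ ;Y)\mid h(Y)\in D\}$. Then $x\in U$ if and only if
$h(F(x))\in D$.
\end{proof}

\section{The case $V\ne L$}\label{sec:forcing}

Under GCH, condensation at $H(\k^+)$ was forced by Holy, Welch and Wu
\cite{HWW}, and this is the source of the models in \cite{FMR}. The
iteration below is in the same spirit. It needs no assumption on
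$2^\k$, because $\CW_\k$ does not bound the size of the initial
segments of~$<_\k$.

\begin{theorem}\label{thm:force}
Suppose $\k^{<\k}=\k>\o$. There is a ${<}\k$-directed closed
$\k^+$-c.c.\ forcing of size $2^\k$ which forces $\CW_\k$. In the
extension, the conclusions of Theorems~\ref{thm:main}, \ref{thm:eq},
\ref{thm:ideals} and~\ref{thm:DLO} hold at $\k$.
\end{theorem}
\begin{proof}
Let $\lambda=2^\k$. We define an iteration $(\PP_\xi)_{\xi\le\lambda}$
with supports of size $<\k$. All iterands are ordered by end-extension.
It will follow inductively that no $\PP_\xi$ adds sequences of ordinals
of length $<\k$.

A condition in the first iterand is a sequence $(\ell_\a)_{\a\le\g}$
with $\g<\k$, where each $\ell_\a$ is a list of length $<\k$ of
elements of $2^\a$.

At a stage $0<\xi<\lambda$, a bookkeeping function provides
$\PP_\xi$-names for some $x_\xi\in2^\k$ and $Z_\xi\subseteq H(\k)$. In
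the extension by $\PP_\xi$, order $\{x_\zeta\mid0<\zeta\le\xi\}$ by
first occurrence, and fix Skolem functions for
$$\HH_\xi=\big(H(\k)\cup\{x_\zeta\mid0<\zeta\le\xi\},\in,<,Z_\xi\big).$$
Consider pairs $(\a,a)$ with $\a<\k$, $\xi\in a\subseteq(0,\xi]$ and
$|a|<\k$. Put $(\a,a)$ into $E_\xi$ if the Skolem hull $N$ of
$\a\cup\{x_\zeta\mid\zeta\in a\}$ satisfies $N\cap\k=\a$, and $a$
contains the first index of every element of $N\cap2^\k$. The set
$E_\xi$ is cofinal among such pairs and closed under directed unions of
size $<\k$. Call $\a$ \emph{$\xi$-correct} if for some $(\a,a)\in E_\xi$
the list $(x_\zeta\rest\a)_{\zeta\in a}$, in increasing order of
$\zeta$, is an initial segment of $\ell_\a$. The $\xi$-th iterand
consists of the closed bounded sets of $\xi$-correct ordinals.

Call $p\in\PP_\xi$ \emph{flat}, with height $\g$ and support
$s\subseteq(0,\xi)$, if $p(0)$ has last index $\g$, $p$ is trivial
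outside $s\cup\{0\}$, and for every $\zeta\in s$:
\begin{itemize}
\item $p(\zeta)$ is the canonical name of a set with maximum $\g$;
\item $p\rest\zeta$ decides $x_\zeta\rest\g$ and forces
$(\g,s\cap(\zeta+1))\in E_\zeta$.
\end{itemize}

\begin{claim}\label{cl:closed}
A directed family of fewer than $\k$ flat conditions has a flat lower
bound.
\end{claim}
\begin{proof}
Let $\g$ be the supremum of the heights and $s$ the union of the
supports. If $\g$ is attained, take the coordinatewise union. Otherwise
the family decides $x_\zeta\rest\g$ for every $\zeta\in s$. Take the
coordinatewise union, set $\ell_\g=(x_\zeta\rest\g)_{\zeta\in s}$, and
add $\g$ to each coordinate in $s$. Call the result $q$. By induction
on $\zeta$, $q\rest\zeta$ is a condition below the restrictions of the
given ones. Indeed, for $\zeta\in s$ it then forces
$(\g,s\cap(\zeta+1))\in E_\zeta$ by closure under directed unions, and
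so it forces that $\g$ is $\zeta$-correct.
\end{proof}

The last argument still works if we append further entries to
$\ell_\g$.

\begin{claim}\label{cl:dense}
Let $0<\xi\le\lambda$, $p\in\PP_\xi$, and let $a\subseteq(0,\xi)$ have
size $<\k$. Then $p$ has flat extensions of arbitrarily large height
whose supports contain $a$.
\end{claim}
\begin{proof}
We use induction on $\xi$. The cases $\xi=1$ and $\cf\xi\ge\k$ are
immediate.

Let $\xi=\zeta+1>1$. By the induction hypothesis and
Claim~\ref{cl:closed}, $\PP_\zeta$ adds no sequences of length $<\k$.
Choose a descending sequence of flat $q_n\le p\rest\zeta$ with heights
$\g_n$ and supports $s_n$ as follows. The condition $q_0$ decides
$p(\zeta)$, its height is as large as desired and exceeds
$\sup p(\zeta)$, and $a\cap\zeta\subseteq s_0$. The condition $q_{n+1}$
decides $x_\zeta\rest\g_n$ and forces $(\a_n,a_n)\in E_\zeta$ for some
pair with
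$$\g_n\le\a_n<\g_{n+1},\qquad
s_n\subseteq a_n\subseteq s_{n+1}\cup\{\zeta\}.$$
Form the lower bound of Claim~\ref{cl:closed}, of height
$\g=\sup_n\g_n$, and append $x_\zeta\rest\g$ to $\ell_\g$. This
condition forces $(\g,\bigcup_ns_n\cup\{\zeta\})\in E_\zeta$. So
putting $p(\zeta)\cup\{\g\}$ at coordinate $\zeta$ gives a flat
extension of~$p$.

Let $\xi$ be a limit of cofinality $\mu<\k$, and let
$(\xi_i)_{i\le\mu}$ be increasing and continuous with $\xi_0>0$ and
$\xi_\mu=\xi$. Build a descending sequence of flat $q_i\in\PP_{\xi_i}$
with strictly increasing heights, such that $q_i\le p\rest\xi_i$ and
the support of $q_i$ contains $a\cap\xi_i$. At successor steps apply
the induction hypothesis to $q_i{}^\frown p\rest[\xi_i,\xi_{i+1})$. At
limit steps use Claim~\ref{cl:closed}. Then $q_\mu$ is as required.
\end{proof}

We force with the flat conditions of $\PP_\lambda$. They are dense and
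${<}\k$-directed closed, and there are at most $\lambda^{<\k}=\lambda$
of them. Among any $\k^+$ flat conditions, the $\Delta$-system lemma
and $\k^{<\k}=\k$ give two which agree at $0$ and on the intersection
of their supports. Their union is a common extension in $\PP_\lambda$.
So the forcing is $\k^+$-c.c. Since $\lambda^\k=\lambda$ and
$\cf\lambda>\k$, the bookkeeping can be arranged so that every pair
$(x,Z)$ of the final model occurs as some $(x_\xi,Z_\xi)$.

In the final model let $<_\k$ order $2^\k$ by first occurrence among
the $x_\xi$. Let $<_\a$ list the entries of $\ell_\a$ by first
occurrence, followed by the rest of $2^\a$. Suppose
$(x,Z)=(x_\xi,Z_\xi)$. By Claim~\ref{cl:dense}, stage $\xi$ adds a club
of $\xi$-correct ordinals. For $\a$ in this club take a witnessing pair
$(\a,a)$ and its hull $N$. Restriction to $\a$ is injective on
$N\cap2^\k$ by elementarity. Since $a$ contains all the relevant first
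indices, it is an order isomorphism onto an initial segment of $<_\a$.
Finally $\HH(x,Z)$ is definable in $\HH_\xi$ from $x\in N$. So
$N\cap\HH(x,Z)$ is as required in Definition~\ref{def:CW}.
\end{proof}

This forcing preserves all cofinalities and the value of $2^\k$. By
Laver's indestructibility theorem \cite{Lav}, the essential
completeness of $\qo^\NS$ is also consistent with $\k$ being
supercompact. We do not know whether essential completeness is
equivalent to a combinatorial principle such as $\CW_\k$, nor whether
the dichotomy of Theorem~\ref{thm:dich} is compatible with
$2^\k>\k^+$.

\end{document}
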